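\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CI}{\mathbb{C}_\infty}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\oM}{\overline{\mathbb{M}}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\hOmega}{\widehat{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
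\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[CM values of Drinfeld modular forms]{On the algebraic independence of CM values of Drinfeld modular forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Gezmi\c{s} showed that the non-zero values at CM points of a meromorphic arithmetic Drinfeld modular form of non-zero weight are algebraically independent when the CM fields are Galois and pairwise linearly disjoint. We give a short proof that uses neither Tannakian categories nor algebraic groups. Its only input from transcendence theory is the linear independence criterion of Anderson, Brownawell and Papanikolas. The proof requires the CM fields to be separable, but not Galois.
\end{abstract}

\maketitle

\section{Introduction}

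\subsection{CM values of elliptic modular forms}
Consider an elliptic modular form of weight $k>0$ with algebraic Fourier coefficients. By the theory of complex multiplication \cite[\S6]{Shi71}, its value at an imaginary quadratic point is an algebraic multiple of $(\lambda/\pi)^k$, where $\lambda$ is a period of a CM elliptic curve over $\overline{\mathbb{Q}}$. A theorem of Schneider \cite{Sch37} then shows that this value is zero or transcendental. The study of CM values thus has two parts: expressing them through periods, and finding the relations among those periods. For Drinfeld modular forms, both parts were carried out by Chang \cite{Cha12} in rank two and by Chen and Gezmi\c{s} \cite{CG25} in arbitrary rank. The aim of this note is to simplify both.

\subsection{CM values of Drinfeld modular forms}
Put $A=\Fq[\theta]$, $K=\Fq(\theta)$ and $K_\infty=\Fq(\!(1/\theta)\!)$. Let $\CI$ be the completed algebraic closure of $K_\infty$, let $\oK\subset\CI$ be the algebraic closure of $K$, and let $\tpi$ be the Carlitz period. For $x,y\in\CI^\times$ we write $x\sim y$ if $x/y\in\oK$.

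For $r\geq2$, the Drinfeld upper half plane $\Omega^r$ consists of the vectors $\bomega\in\CI^r$ whose entries are linearly independent over $K_\infty$ and whose last entry is $1$. These entries span an $A$-lattice $\Lambda_{\bomega}$. A lattice $\Lambda$ of rank $r$ has \emph{CM} if the fraction field $\cK$ of $\End(\Lambda)=\{c\in\CI\mid c\Lambda\subset\Lambda\}$ has degree $r$ over $K$, and $\cK$ is then its \emph{CM field}. We use the same words for the corresponding points and Drinfeld modules.

The coefficients in the expansion at infinity of a weak Drinfeld modular form of rank $r$ are weak Drinfeld modular forms of rank $r-1$. As in \cite{Bas14,CG25}, a form is \emph{arithmetic} if all these coefficients are arithmetic, the arithmetic forms of rank one being the elements of $\oK$ (see \S2.3). A \emph{meromorphic arithmetic Drinfeld modular form of weight $k$} is a quotient $f_1/f_2$ of arithmetic Drinfeld modular forms of weights $k+\ell$ and $\ell$. It is \emph{defined} at every point where it is holomorphic, even if $f_2$ vanishes there. The first theorem contains \cite[Thm.~1.2.1]{CG25}.

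\begin{theorem}\label{T:values}
Let $F$ be a meromorphic arithmetic Drinfeld modular form of weight $k$ for a congruence subgroup of $\GL_r(A)$, defined at $\bomega\in\Omega^r$. If $\lambda\Lambda_{\bomega}$ is the period lattice of a Drinfeld module over $\oK$, then
\[
F(\bomega)\in\oK\cdot(\lambda/\tpi)^k.
\]
Such a $\lambda\in\CI^\times$ exists whenever $\bomega$ is a CM point.
\end{theorem}

\begin{remark}
We follow \cite[\S2.4, \S3.2]{CG25} in taking a norm to level one and descending the resulting equation from $\CI$ to $\oK$. We work with the field of all algebraic functions of the coefficient forms, which does not depend on the level. This removes the need for Eisenstein series and their expansions.
\end{remark}

\subsection{Periods and quasi-periods of several CM Drinfeld modules}
We consider the following condition on CM fields $\cK_1,\dots,\cK_n$.
\begin{equation}\label{E:D}
\text{The $\cK_i$ are separable and pairwise linearly disjoint over $K$.}\tag{D}
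\end{equation}
The hypothesis of \cite{CG25} is that the $\cK_i$ are Galois over $K$ and $\cK_i\cap\cK_j=K$ for $i\neq j$. This implies \eqref{E:D}, so the next two theorems contain \cite[Thms.~1.3.1, 1.3.4]{CG25}. We write $P_\phi$ for the matrix of periods and quasi-periods of a Drinfeld module $\phi$.

\begin{theorem}\label{T:periods}
Let $\phi_1,\dots,\phi_n$ be CM Drinfeld modules over $\oK$, of ranks $r_1,\dots,r_n\geq2$, whose CM fields satisfy \eqref{E:D}. Then
\[
\trdeg_{\oK}\oK(P_{\phi_1},\dots,P_{\phi_n})=(r_1+\dots+r_n)-(n-1).
\]
If $\lambda_i$ is a non-zero period of $\phi_i$, then $\tpi,\lambda_1,\dots,\lambda_n$ are algebraically independent over $\oK$.
\end{theorem}

The proof in \cite{CG25} computes a $t$-motivic Galois group by an induction involving isogenies and anisotropic tori. It relies on the Tannakian theory of Papanikolas \cite{Pap08} and on the group of a single Drinfeld module, which Chang and Papanikolas \cite{CP12} determined using Pink's open image theorem \cite{Pin97}. A further case analysis isolates the $\lambda_i$.

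We use none of these. An endomorphism of $\phi_i$ diagonalizes its Frobenius difference equation, so algebraic independence reduces to multiplicative independence of the diagonal entries. At $t=\theta^{q^\ell}$, for $\ell$ large, exactly one diagonal entry of each module vanishes. A multiplicative relation therefore gives a linear equation for its exponents, and averaging over a finite Galois group solves it. The case $n=1$ is proved along with the others.

\begin{remark}
The diagonal entries give the period symbols of Brownawell, Chang, Papanikolas and Wei \cite{BCPW22}, who bound a motivic Galois group from below by the conjugates of a Hodge--Pink cocharacter. Our orders of vanishing are an elementary substitute for that cocharacter. Zeros at Frobenius twists were already used to detect relations among Gamma values in \cite{ABP04}, and the reduction to multiplicative independence is the difference analogue of a theorem of Kolchin \cite{Kol68}. In another direction, Maurischat and Namoijam \cite{MN26} use motivic Galois groups to treat several Drinfeld modules, not necessarily CM, under a disjointness hypothesis on their torsion fields.
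\end{remark}

Theorems \ref{T:values} and \ref{T:periods} together give the main theorem.

\begin{theorem}\label{T:main}
Let $\bomega_1,\dots,\bomega_n\in\Omega^r$ be CM points whose CM fields satisfy \eqref{E:D}. Let $F$ be a meromorphic arithmetic Drinfeld modular form of weight $k\neq0$ for a congruence subgroup of $\GL_r(A)$, defined and non-zero at each $\bomega_i$. Then $F(\bomega_1),\dots,F(\bomega_n)$ are algebraically independent over $\oK$.
\end{theorem}

The condition $k\neq0$ is necessary, as $F=1$ shows. It is implicit in \cite[Thm.~1.3.4]{CG25}, whose proof invokes \cite[Thm.~1.2.1]{CG25}.

In \S2 we state the results that we quote. Theorem \ref{T:values} is proved in \S3, and Theorems \ref{T:periods} and \ref{T:main} in \S4.

\section{Preliminaries and Background}

\subsection{Drinfeld modules and quasi-periods}
A general reference is \cite{Pap23}. For a subgroup $H\subset\CI$ meeting every ball in a finite set, put $e_H(X)=X\prod_{0\neq h\in H}(1-X/h)$. For $H'\subset H$ and $c\in\CI^\times$ one has \cite[\S2]{BBP24}
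\begin{equation}\label{E:comp}
e_H=e_{e_{H'}(H)}\circ e_{H'},\qquad e_{cH}(cX)=c\,e_H(X).
\end{equation}
The Drinfeld module $\phi$ of a lattice $\Lambda$ of rank $r$ is defined by $e_\Lambda(aX)=\phi_a(e_\Lambda(X))$ for $a\in A$. Write $\phi_\theta(X)=\theta X+\kappa_1X^q+\dots+\kappa_rX^{q^r}$ and $e_\Lambda(X)=X+\sum_{j\geq1}\beta_jX^{q^j}$. Then $\kappa_r\neq0$, and comparing coefficients for $a=\theta$ gives
\begin{equation}\label{E:rec}
\beta_j\in K[\kappa_1,\dots,\kappa_r],\qquad \kappa_j\in K[\beta_1,\dots,\beta_j],
\end{equation}
by means of polynomials that do not depend on $\Lambda$.

Let $\mathrm{F}_{\tau^j}\in X^q\CI[\![X]\!]$ be the $\Fq$-linear entire function with $\mathrm{F}_{\tau^j}(\theta X)-\theta\mathrm{F}_{\tau^j}(X)=e_\Lambda(X)^{q^j}$. For an $A$-basis $\bw=(w_1,\dots,w_r)^\tr$ of $\Lambda$, the matrix $P_\phi$ has columns $-\bw,\mathrm{F}_\tau(\bw),\dots,\mathrm{F}_{\tau^{r-1}}(\bw)$.

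Every CM Drinfeld module is isomorphic to one defined over $\oK$ \cite[\S8]{Hay79}. This is the last assertion of Theorem \ref{T:values}.

\subsection{Frobenius difference equations}
Let $\TT\subset\CI[\![t]\!]$ be the ring of series converging on the closed unit disk. For $d\in\mathbb{Z}$, the \emph{twist} $f\mapsto f^{(d)}$ raises each coefficient to the power $q^d$. For $d\geq1$ its fixed ring in $\TT$ is $\mathbb{F}_{q^d}[t]$, and its fixed field in the fraction field of $\TT$ is $\mathbb{F}_{q^d}(t)$ (apply \cite[Lem.~3.3.2]{Pap08} with $q^d$ in place of $q$).

\begin{theorem}[{\cite[Thm.~3.1.1, Prop.~3.1.3]{ABP04}}]\label{T:ABP}
Let $\Phi$ be a square matrix over $\oK[t]$ with $\det\Phi\in\oK^\times(t-\theta)^s$ for some $s\geq0$, and let $\psi$ be a column over $\TT$ with $\psi^{(-1)}=\Phi\psi$. Then the entries of $\psi$ are entire. Every $\oK$-linear relation among the entries of $\psi(\theta)$ is the value at $t=\theta$ of a $\oK[t]$-linear relation among the entries of $\psi$.
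\end{theorem}

We recall the following consequence, with its proof, from \cite[\S5]{Pap08}.

\begin{lemma}\label{L:spec}
In this situation, $\trdeg_{\oK}\oK(\psi(\theta))\geq\trdeg_{\oK(t)}\oK(t)(\psi)$.
\end{lemma}

\begin{proof}
Append the entry $1$ to $\psi$ and apply Theorem \ref{T:ABP} to the $D$-th Kronecker power, whose entries are the monomials of degree at most $D$ in the entries of $\psi$. Independent relations lift to independent relations. Hence the $\oK$-span of the values of these monomials has dimension at least that of the $\oK(t)$-span of the monomials. For large $D$ the two dimensions are polynomials in $D$ whose degrees are the two transcendence degrees.
\end{proof}

Now let $\phi$ be defined over $\oK$. Its Anderson generating functions are the entries of the column
\[
\bff=\sum_{m\geq0}e_\Lambda(\bw/\theta^{m+1})\,t^m\in\TT^r.
\]
The functional equation of $e_\Lambda$ gives
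\begin{equation}\label{E:AGF}
\kappa_1\bff^{(1)}+\dots+\kappa_r\bff^{(r)}=(t-\theta)\bff.
\end{equation}
Let $\Upsilon$ be the matrix with columns $\bff^{(1)},\dots,\bff^{(r)}$. It is standard (\cite[\S4.2]{Pel08}, \cite[\S3.4]{CP12}, \cite[\S6]{GP19}) that $\Upsilon\in\GL_r(\TT)$, that $\Upsilon$ converges at $t=\theta$, and that
\begin{equation}\label{E:per}
\bff^{(j)}(\theta)=\mathrm{F}_{\tau^j}(\bw)\quad(1\leq j<r),\qquad \Upsilon(\theta)(\kappa_1,\dots,\kappa_r)^\tr=-\bw.
\end{equation}
Put $\Psi=\Upsilon^{-1}$. Then \eqref{E:per} gives $\oK(P_\phi)=\oK(\Psi(\theta))$. By \eqref{E:AGF} we have $\Upsilon=\Upsilon^{(-1)}\Phi$ for a companion matrix $\Phi\in\Mat_r(\oK[t])$ of determinant $\pm(t-\theta)/\kappa_r$. Thus $\Psi^{(-1)}=\Phi\Psi$, and $\Psi$ is entire.

The function $\Omega=(-\theta)^{-q/(q-1)}\prod_{\ell\geq1}(1-t/\theta^{q^\ell})\in\TT^\times$ satisfies $\Omega^{(-1)}=(t-\theta)\Omega$ and $\Omega(\theta)\sim1/\tpi$. So a suitable $\oK^\times$-multiple of $\det\Psi/\Omega$ is a unit of $\TT$ fixed by twisting, and therefore
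\begin{equation}\label{E:det}
\det\Psi\in\oK^\times\Omega.
\end{equation}

\subsection{Drinfeld modular forms}
For $r\geq1$, let $\hOmega^r\subset\CI^r$ be the set of vectors $z=(z_1,\dots,z_r)^\tr$ with $K_\infty$-linearly independent entries. It is the smooth connected rigid space $\CI^\times\times\Omega^r$, where $\Omega^1=\{1\}$. Let $\Lambda_z=Az_1+\dots+Az_r$, and let $g_1(z),\dots,g_r(z)$ be the coefficients $\kappa_1,\dots,\kappa_r$ of its Drinfeld module. The \emph{coefficient forms} $g_i$ are holomorphic, as is $(z,X)\mapsto e_{\Lambda_z}(X)$.

We regard a form $f$ of weight $k$ on $\Omega^r$ as a function on $\hOmega^r$ by setting
\begin{equation}\label{E:star}
f^*(s\bomega)=(\tpi/s)^kf(\bomega)\qquad(s\in\CI^\times,\ \bomega\in\Omega^r).
\end{equation}
Let $\Gamma\subset\GL_r(A)$ contain the principal congruence subgroup $\Gamma(N)$, where $\deg N>0$. A holomorphic $f$ is a \emph{weak Drinfeld modular form} of weight $k$ and type $m$ for $\Gamma$ if $f^*(\gamma z)=\det(\gamma)^{-m}f^*(z)$ for all $\gamma\in\Gamma$.

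For $r\geq2$, write $z'=(z_2,\dots,z_r)^\tr$. Let $\Lambda_\Gamma$ be the group of rows $b\in A^{r-1}$ such that $(z_1,z')\mapsto(z_1+bz',z')$ belongs to $\Gamma$, and put
\[
u(z)=1/e_{\Lambda_\Gamma z'}(z_1).
\]
The parameter $u_\Gamma(\bomega)$ of \cite{CG25} is $u(\tpi\bomega)$. By \cite[\S5]{BBP24}, a weak form $f$ has a unique expansion $\sum_jf_ju_\Gamma^j$ near infinity, where $f_j$ is a weak form of rank $r-1$ and weight $k-j$ (a constant if $r=2$). Since $u(sz)=s^{-1}u(z)$, this reads
\begin{equation}\label{E:exp}
f^*(z)=\sum_{j\in\mathbb{Z}}f_j^*(z')\,u(z)^j.
\end{equation}
For fixed $z'$ it holds on a punctured disk around $u=0$. The form $f$ is \emph{arithmetic} if every $f_j$ is arithmetic for some congruence subgroup, which for $r=2$ means that $f_j\in\oK$. It is a \emph{Drinfeld modular form} if no negative powers occur in the expansion of any $\GL_r(A)$-translate of $f$.

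We quote two facts from \cite[\S6, Thm.~17.5(a)]{BBP24}. The $\GL_r(A)$-translates of a Drinfeld modular form for $\Gamma$ lie in the graded ring of Drinfeld modular forms for $\Gamma(N)$. The $\GL_r(A)$-invariants of this ring, viewed on $\hOmega^r$, are $\CI[g_1,\dots,g_r]$.

\section{Arithmetic Drinfeld modular forms}

Let $\cM_r$ be the fraction field of the ring of holomorphic functions on $\hOmega^r$. Let
\[
\cA_r\subset\cF_r\subset\cM_r
\]
be the subfields of elements algebraic over $\oK(g_1,\dots,g_r)$ and over $\CI(g_1,\dots,g_r)$, respectively. We show that functions in $\cA_r$ take algebraic values where the $g_i$ do, and that arithmetic Drinfeld modular forms lie in $\cA_r$.

\subsection{Algebraic functions of the coefficient forms}

\begin{lemma}\label{L:laurent}
If a field $E$ is algebraically closed in $E'$, then $E(\!(X)\!)$ is algebraically closed in $E'(\!(X)\!)$.
\end{lemma}

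\begin{proof}
Suppose that $0\neq y\in E'(\!(X)\!)$ satisfies a non-trivial equation $\sum a_jy^j=0$ over $E(\!(X)\!)$. The terms $a_jy^j$ of lowest order give a non-trivial equation over $E$ for the leading coefficient of $y$, which therefore lies in $E$. Subtract the leading term from $y$ and repeat.
\end{proof}

\begin{lemma}\label{L:coord}
\leavevmode
\begin{enumerate}
\item[(i)] The $g_i$ are algebraically independent over $\CI$, and $\cA_r$ is linearly disjoint from $\CI$ over $\oK$.
\item[(ii)] If $h\in\cA_r$ is holomorphic at $z$ and all $g_i(z)$ lie in $\oK$, then $h(z)\in\oK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $e_{\Lambda_z}(z_i)=0$ gives $dz_i=-\sum_{j\geq1}z_i^{q^j}d\beta_j$. By \eqref{E:rec}, the differentials $dg_1,\dots,dg_r$ therefore span the cotangent space at every point $z$. So the completed local ring at $z$ is $\CI[\![X_1,\dots,X_r]\!]$, where $X_i=g_i-g_i(z)$.

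In particular the $g_i$ are algebraically independent over $\CI$, so $\cA_r$ and $\CI$ are free over $\oK$. Free extensions of an algebraically closed field are linearly disjoint \cite[VIII, \S4]{Lan02}. This proves (i).

In (ii), the Taylor series of $h$ is algebraic over $\oK(X_1,\dots,X_r)$. By Lemma \ref{L:laurent}, applied $r$ times, it lies in $\oK(\!(X_1)\!)\cdots(\!(X_r)\!)$. Its constant term is $h(z)$.
\end{proof}

The next lemma uses the usual product expansion of $e_{\Lambda_z}$ at infinity (cf.\ \cite[\S2]{BR09}).

\begin{lemma}\label{L:gexp}
For $r\geq2$ and any congruence subgroup $\Gamma$, the $u$-expansions of $g_1,\dots,g_r$ lie in $\cA_{r-1}[\![u]\!]$.
\end{lemma}

\begin{proof}
Let $\phi'$ be the Drinfeld module of $\Lambda'=\Lambda_{z'}$. We apply \eqref{E:comp} to each inclusion in
\[
N\Lambda'\subset\Lambda_\Gamma z'\subset\Lambda'\subset\Lambda_z.
\]
As functions of $z'$, the elements of the finite group $e_{N\Lambda'}(\Lambda')=N\cdot\Ker\phi'_N$ lie in $\cA_{r-1}$. By the first inclusion, $e_{\Lambda_\Gamma z'}$ is then a polynomial in $e_{N\Lambda'}$ over $\cA_{r-1}$, so the finite group $e_{\Lambda_\Gamma z'}(\Lambda')$ also lies in $\cA_{r-1}$. By the second, $x=e_{\Lambda'}(z_1)$ is a non-constant polynomial in $1/u$ over $\cA_{r-1}$. By the third,
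\[
e_{\Lambda_z}(X)=e_{\Lambda'}(X)\prod_{0\neq a\in A}\Big(1-\frac{e_{\Lambda'}(X)}{\phi'_a(x)}\Big).
\]
Here $\phi'_a(x)$ is a polynomial in $1/u$ over $\cA_{r-1}$, of degree at least $q^{\deg a}$ and with nowhere vanishing leading coefficient. Its reciprocal lies in $u^{q^{\deg a}}\cA_{r-1}[\![u]\!]$. For fixed $z'$ and small $|u|$ we also have $|\phi'_a(x)|\geq|a|\,|x|$ for all $a$. The product thus converges both $u$-adically and uniformly near $u=0$, and may be expanded termwise. Hence every $\beta_j(z)$ lies in $\cA_{r-1}[\![u]\!]$, and we conclude by \eqref{E:rec}.
\end{proof}

\subsection{Special values of arithmetic forms}

\begin{proposition}\label{P:descent}
If $f$ is an arithmetic weak Drinfeld modular form of rank $r$ and $f^*\in\cF_r$, then $f^*\in\cA_r$.
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=1$ we have $f^*\in\oK\cdot(\tpi/z_1)^k$ and $g_1=(\tpi/z_1)^{q-1}$, so the claim holds. Let $r\geq2$.

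We first check that \eqref{E:exp} has only finitely many negative terms. Choose $0\neq h\in\CI[g_1,\dots,g_r]$ such that $hf^*$ is integral over this ring, and let $h_e(z')u^e$ be the first non-zero term in the expansion of $h$. For fixed $z'$ the $g_i$ are bounded as $u\to0$, hence so is $hf^*$. If $h_e(z')\neq0$, then $u^ef^*$ is bounded as well, and $f_j^*(z')=0$ for $j<-e$. Since $\hOmega^{r-1}$ is connected, $f_j^*=0$ for $j<-e$.

Expansion therefore embeds $\CI(g_1,\dots,g_r,f^*)$ in $\cM_{r-1}(\!(u)\!)$. By Lemma \ref{L:gexp}, $f^*$ is algebraic over $\cF_{r-1}(\!(u)\!)$. So every $f_j^*$ lies in $\cF_{r-1}$ by Lemma \ref{L:laurent}, and then in $\cA_{r-1}$ by induction. Thus all monomials in $g_1,\dots,g_r,f^*$ lie in $\cA_{r-1}(\!(u)\!)$.

These monomials are linearly dependent over $\CI$, because $f^*\in\cF_r$. Lemma \ref{L:coord}(i), applied to each coefficient, shows that $\cA_{r-1}(\!(u)\!)$ is linearly disjoint from $\CI$ over $\oK$. Hence they are linearly dependent over $\oK$. As the $g_i$ are algebraically independent, this means that $f^*\in\cA_r$.
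\end{proof}

\begin{proof}[Proof of Theorem \ref{T:values}]
Let $f$ be an arithmetic Drinfeld modular form for $\Gamma\supset\Gamma(N)$. The coefficients of
\[
\prod_{\gamma\in\Gamma(N)\backslash\GL_r(A)}\big(X-f^*(\gamma z)\big)
\]
are $\GL_r(A)$-invariant modular forms, so they lie in $\CI[g_1,\dots,g_r]$. Hence $f^*\in\cF_r$, and $f^*\in\cA_r$ by Proposition \ref{P:descent}. Since $\cA_r$ is a field, it also contains $F^*$. By hypothesis all $g_i(\lambda\bomega)$ lie in $\oK$, so Lemma \ref{L:coord}(ii) and \eqref{E:star} give $(\tpi/\lambda)^kF(\bomega)=F^*(\lambda\bomega)\in\oK$.
\end{proof}

\section{Difference equations and algebraic independence}

\subsection{Diagonalization by an endomorphism}
Let $\phi$ be a CM Drinfeld module of rank $r$ over $\oK$ with separable CM field $\cK$, and keep the notation of \S2.2. Choose $c\in\End(\Lambda)$ with $\cK=K(c)$, and define $C\in\Mat_r(\Fq[t])$ by $c\bw=C(\theta)\bw$. The characteristic polynomial of $C(\theta)$ is the minimal polynomial of $c$ over $K$. So $C(\theta)$ and $C$ each have $r$ distinct eigenvalues.

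Replacing $\bw$ by $\theta\bw$ multiplies $\bff$ by $t$, so replacing $\bw$ by $c\bw$ turns $\bff$ into $C\bff$. On the other hand, $e_\Lambda(cX)$ is a finite sum $\sum_jb_je_\Lambda(X)^{q^j}$, and comparing coefficients shows that $b_j\in\oK$. Hence $C\bff=\sum_jb_j\bff^{(j)}$. By \eqref{E:AGF}, every $\bff^{(j)}$ with $j\geq1$ is a $\oK[t]$-linear combination of the columns of $\Upsilon$. Twisting the formula for $C\bff$ therefore gives $C\Upsilon=\Upsilon B$ with $B\in\Mat_r(\oK[t])$, that is,
\[
\Psi C=B\Psi.
\]

It follows that $B$ has the same eigenvalues as $C$, and that $\Psi$ maps each eigenline of $C$ to the corresponding eigenline of $B$. For each eigenvalue $\alpha$, choose eigenvectors $v_\alpha$ of $C$ and $v'_\alpha$ of $B$ over an algebraic closure $E$ of $\oK(t)$. Let $V,V'\in\GL_r(E)$ be the matrices with these columns. Then
\begin{equation}\label{E:diag}
\Psi v_\alpha=y_\alpha v'_\alpha,\qquad \Psi=V'\diag(y_\alpha)V^{-1}
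\end{equation}
for certain non-zero scalars $y_\alpha$. Moreover, $E(\Psi)$ is generated over $E$ by the $y_\alpha$.

\begin{lemma}\label{L:symbols}
Let $\lambda$ be a non-zero period of $\phi$. There are $p_1,\dots,p_r\in\CI^\times$ with
\[
\oK(P_\phi)=\oK(p_1,\dots,p_r),\qquad p_1\cdots p_r\sim\tpi,\qquad p_1\sim\lambda.
\]
\end{lemma}

\begin{proof}
Apply the same diagonalization to $\Psi(\theta)C(\theta)=B(\theta)\Psi(\theta)$, with eigenvectors over $\oK$. Let the $p_j$ be the reciprocals of the diagonal entries, with $p_1$ belonging to the eigenvalue $c$. The first assertion holds because $\oK(P_\phi)=\oK(\Psi(\theta))$, and the second follows from \eqref{E:det}. Since $\Lambda\subset\cK\lambda$, the vector $\bw/\lambda$ has entries in $\oK$. It is an eigenvector of $C(\theta)$ for $c$, and $\Psi(\theta)\bw/\lambda=-\lambda^{-1}(\kappa_1,\dots,\kappa_r)^\tr$ by \eqref{E:per}. Hence $p_1\sim\lambda$.
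\end{proof}

\subsection{Independence of the diagonal entries}
Let $\phi_1,\dots,\phi_n$ be as in Theorem \ref{T:periods}, with matrices $\Psi_i,C_i,V_i,V_i'$ as above. Let $\MM$ be the fraction field of the ring of entire functions of $t$. We work in an algebraic closure $\oM$ of $\MM$ and take $E$ inside it.

Let $R_i\subset E$ be the set of eigenvalues of $C_i$, and let $R=\bigcup_iR_i$. Let $G$ be the Galois group of $\Fq(t)(R)$ over $\Fq(t)$. It is transitive on each $R_i$. By \eqref{E:D}, for $i\neq j$ the characteristic polynomial of $C_i$ stays irreducible when an element of $R_j$ is adjoined to $\Fq(t)$. In other words,
\begin{equation}\label{E:trans}
\text{$G$ is transitive on $R_i\times R_j$ for $i\neq j$.}
\end{equation}
In particular the $R_i$ are disjoint, and \eqref{E:diag} defines $y_\alpha\in\oM{}^\times$ for every $\alpha\in R$. For $m:R\to\mathbb{Z}$, put $y^m=\prod_\alpha y_\alpha^{m(\alpha)}$.

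Let $\mathcal{G}$ be the group of automorphisms of $\oM$ that restrict on $\MM$ to a twist $f\mapsto f^{(d)}$ with $d\in\mathbb{Z}$. Its elements preserve $E$ and fix $\Fq(t)$.

\begin{lemma}\label{L:action}
The restriction map $\mathcal{G}\to G$ is surjective, and $\rho(y_\alpha)\in E^\times y_{\rho(\alpha)}$ for all $\rho\in\mathcal{G}$ and $\alpha\in R$.
\end{lemma}

\begin{proof}
An element of $\Fq(t)(R)$ fixed by $\mathcal{G}$ is separable over $\MM$ and fixed by $\Aut(\oM/\MM)$, so it lies in $\MM$. Being fixed by twisting, it lies in $\Fq(t)$. This gives surjectivity.

For $\alpha\in R_i$ we have $\rho(v_\alpha)\in E^\times v_{\rho(\alpha)}$, since $\rho$ fixes $C_i$. The difference equation gives $\rho(\Psi_i)\in\GL_{r_i}(\oK(t))\Psi_i$. Applying $\rho$ to $\Psi_iv_\alpha=y_\alpha v'_\alpha$, we find that $\rho(y_\alpha)\rho(v'_\alpha)\in y_{\rho(\alpha)}E^{r_i}$, as required.
\end{proof}

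\begin{lemma}\label{L:mult}
If $y^m\in E$, then $m$ is constant on each $R_i$, and these $n$ constants have sum zero.
\end{lemma}

\begin{proof}
By Lemma \ref{L:action}, $y^{m\circ\gamma}\in E^\times$ for all $\gamma\in G$. Let $\nu$ be a valuation of $\oM$ extending the order of vanishing at $t=\theta^{q^\ell}$, where $\ell\geq1$. A non-zero algebraic function has zeros and poles above only finitely many values of $t$. So we may choose $\ell$ such that every $y^{m\circ\gamma}$ is a unit, and every $V_i$ and $V_i'$ is an invertible matrix, over the valuation ring of $\nu$.

The matrix $\Psi_i$ is entire, and its determinant has a simple zero at $\theta^{q^\ell}$ by \eqref{E:det}. Hence $\Psi_i(\theta^{q^\ell})$ has rank $r_i-1$. By \eqref{E:diag}, there is one $\alpha_i\in R_i$ with $\nu(y_{\alpha_i})=1$, and $\nu(y_\alpha)=0$ for all other $\alpha\in R_i$. The equation $\nu(y^{m\circ\gamma})=0$ now reads
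\begin{equation}\label{E:sum}
m(\gamma\alpha_1)+\dots+m(\gamma\alpha_n)=0\qquad(\gamma\in G).
\end{equation}
Fix $j$ and $\alpha\in R_j$, and average \eqref{E:sum} over those $\gamma$ with $\gamma\alpha_j=\alpha$. By \eqref{E:trans}, for $i\neq j$ the element $\gamma\alpha_i$ takes each value in $R_i$ equally often. Thus
\[
m(\alpha)=-\sum_{i\neq j}\frac1{r_i}\sum_{\alpha'\in R_i}m(\alpha'),
\]
which does not depend on $\alpha\in R_j$. The constants have sum zero by \eqref{E:sum}.
\end{proof}

Let $S$ be obtained from $R$ by deleting one element of each of $R_2,\dots,R_n$, so that $|S|=(r_1+\dots+r_n)-(n-1)$. By Lemma \ref{L:mult}, if $m$ is supported on $S$ and $y^m\in E$, then $m=0$.

\begin{proposition}\label{P:indep}
The $y_\alpha$ with $\alpha\in S$ are algebraically independent over $E$.
\end{proposition}

\begin{proof}
Otherwise, take a relation with as few monomials as possible and divide it by one of its terms. This gives $1+x_1+\dots+x_s=0$ with $s\geq1$ and $x_j\in E^\times y^{m_j}$, where the $m_j$ are distinct, non-zero and supported on $S$.

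Put $d=|G|$, and let $\rho\in\mathcal{G}$ be the $d$-th power of an extension of $f\mapsto f^{(1)}$. Then $\rho$ fixes $R$ pointwise, so Lemma \ref{L:action} gives $\rho(x_j)=\epsilon_jx_j$ with $\epsilon_j\in E$. The relation $\sum_j(\epsilon_j-1)x_j=0$ has fewer monomials, so all $\epsilon_j$ equal $1$. The minimal polynomial of $x_1$ over $\MM$ is therefore fixed by $f\mapsto f^{(d)}$, and has coefficients in $\mathbb{F}_{q^d}(t)$. Hence $y^{m_1}\in E$, which contradicts $m_1\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:periods}]
Put $L=\oK(P_{\phi_1},\dots,P_{\phi_n})$. Stack the columns of all the $\Psi_i$ into one column $\psi$. It satisfies the hypothesis of Theorem \ref{T:ABP} with a block diagonal matrix, and $\oK(\psi(\theta))=L$. Since $E(\psi)$ contains every $y_\alpha$, Lemma \ref{L:spec} and Proposition \ref{P:indep} give $\trdeg_{\oK}L\geq|S|$.

Let $p_{i,1},\dots,p_{i,r_i}$ be the numbers attached to $\phi_i$ and $\lambda_i$ by Lemma \ref{L:symbols}. Then $L$ is generated over $\oK$ by
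\[
\tpi\quad\text{and}\quad p_{i,j}\qquad(1\leq i\leq n,\ 1\leq j\leq r_i-1).
\]
There are exactly $|S|$ of these generators, so they are algebraically independent and $\trdeg_{\oK}L=|S|$. Since $r_i\geq2$, they include $p_{i,1}\sim\lambda_i$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:values}, $F(\bomega_i)\sim(\lambda_i/\tpi)^k$, where $\lambda_i\Lambda_{\bomega_i}$ is the period lattice of a Drinfeld module over $\oK$. This lattice contains $\lambda_i$ and has the same CM field as $\bomega_i$. By Theorem \ref{T:periods}, the quotients $\lambda_i/\tpi$ are algebraically independent over $\oK$. Since $k\neq0$, so are the values $F(\bomega_i)$.
\end{proof}

\end{document}
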